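\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newcommand{\mdef}[1]{\textit{\textbf{#1}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\begin{document}

\title[Log-Concavity for Long Chains of Graphs]{Log-Concavity of the Genus Distributions of All Long Chains of Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gross, Mansour, Tucker, and Wang proved that a chain of graphs, amalgamated at $2$-valent roots, has a log-concave genus distribution if its pieces satisfy a system of lexicographic inequalities. We remove this hypothesis for long chains. There is an absolute constant $C$ such that, if every piece has at most $R$ embeddings and the chain has maximum genus at least $R^C$, then the entire genus distribution is log-concave. The pieces may differ from one another, and their own genus distributions need not be log-concave. A threshold polynomial in $R$ is necessary, and the theorem fails for amalgamation at pairs of vertices. The proof rests on a correlation inequality for maximum-genus embeddings of arbitrary graphs, and on a log-concavity criterion for products of matrices.
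\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Gross, Mansour, Tucker, and Wang \cite{GMTW} gave conditions under which iterated vertex- or edge-amalgamation produces graphs with log-concave genus distributions. They raised the possibility that all graphs satisfy their conditions. This is now known to be false. Our purpose is to show that log-concavity holds nevertheless, for arbitrary pieces in arbitrary order, once the chain is long enough.

\subsection{Historical background}

Gross, Robbins, and Tucker \cite{GRT} conjectured in 1989 that every genus distribution is log-concave. Mohar \cite{Mo} disproved this in 2024. Chen and Yang \cite{CY} have since found outerplanar counterexamples of maximum valence three.

Much of the positive evidence concerns chains, whose study by transfer matrices goes back to Stahl \cite{St}. The closest antecedents of our theorem are Corollaries 3.3 and 3.6 of \cite{GMTW}. They require a ratio-dominance relation for the first piece and lexicographic inequalities for each later piece. Chen, Gross, Mansour, and Tucker \cite{CGMT} proved log-concavity for ladder-like sequences whose rungs have Betti number at most one. For broad classes of linear families, asymptotic normality was established in \cite{ZPC,CFGZ}, with local limit laws for some families in \cite{CFGZ}. Such laws concern genera near the average, whereas the main difficulty here lies near the maximum genus.

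\subsection{Log-concave sequences}

A nonnegative sequence $(a_k)$ is \mdef{log-concave} if $a_k^2\ge a_{k-1}a_{k+1}$ for all $k$. The method of \cite{GMTW}, refined in \cite{HWZZ}, is to find relations between sequences that survive each amalgamation. We proceed differently. As Odlyzko and Richmond \cite{OR} did for high powers of a polynomial, we tilt the distribution until the index under consideration is its mean. Fourier analysis then suffices if the variance is large. For small variance, we compare the chain with a product of matrices of monomials, and prove that the entries of that product are log-concave.

\subsection{Genus distribution of a chain}

Graphs may have loops and multiple edges. An \mdef{embedding} is a rotation system. The \mdef{genus distribution} of a connected graph counts its embeddings by genus.

A \mdef{root} is a $2$-valent vertex, or an edge with two $2$-valent endpoints. Let $H_1,\dots,H_n$ be connected graphs, each having a left root and a right root that are vertex-disjoint. We form a \mdef{chain} with these \mdef{pieces} by merging the right root of $H_i$ with the left root of $H_{i+1}$, for $1\le i<n$. Merged roots must be of the same kind, but both kinds may occur in one chain. These are the two operations studied in \cite{GMTW}.

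\begin{thm}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $R\ge2$, and let $X$ be a chain in which every piece has at most $R$ embeddings. If the maximum genus of $X$ is at least $R^C$, then the genus distribution of $X$ is log-concave.
\end{thm}

If every root lies on a cycle of its piece, then any two consecutive pieces form a graph of positive maximum genus. The chain then has maximum genus at least $\lfloor n/3\rfloor$. After enlarging $C$, we obtain the following.

\begin{cor}\label{cor:main}
Let $R\ge2$. A chain of at least $R^C$ pieces, each having at most $R$ embeddings and having its roots on cycles, has a log-concave genus distribution. In particular, among all chains formed from a finite set of bridgeless graphs, only finitely many fail to have one.
\end{cor}

The examples in \S\ref{sec:ex} show that $C$ cannot be smaller than $1/4$, and that no threshold exists when pieces are merged at pairs of vertices. They also show that the additional conclusion of \cite{GMTW}, ratio-dominance between the partial genus distributions, can fail for arbitrarily long chains.

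\subsection{Outline of this paper}

Section \ref{sec:seq} contains the results on sequences and matrices. In \S\ref{sec:pgd} we prove the correlation inequality for maximum-genus embeddings, and use it to show that those results apply to every piece. In \S\ref{sec:iter} we prove Theorem \ref{thm:main} and give the examples.

\section{Log-Concavity of Products of Matrices}\label{sec:seq}

\subsection{Correlated walks}

A \mdef{walk} of length $m\ge0$ is a sequence $\eta_1,\dots,\eta_m$ of random signs such that $\eta_1$ is uniform and $\eta_1,\eta_1\eta_2,\dots,\eta_{m-1}\eta_m$ are independent. Its \mdef{correlations} are the numbers $\E\,\eta_j\eta_{j+1}$, and its \mdef{sum} is $\sum_j\eta_j$. For equal correlations the sum has a rescaled Markov binomial distribution; see Dekking and Kong \cite{DK} for the possible shapes of such distributions.

Fix $0\le r<1/3$. A random variable is \mdef{standard} if it is the total of the sums of finitely many independent walks, all of whose correlations equal $r$. We note that
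\begin{equation}\label{eq:closed}
a,b\in[-1,r]\quad\Longrightarrow\quad -ab\in[-1,r].
\end{equation}

\begin{lemma}\label{lem:mix}
If the correlations of a walk lie in $[-1,r]$, then the law of its sum is a mixture of laws of standard variables.
\end{lemma}

\begin{proof}
We use induction on the length. The law is affine in each correlation, so we may assume that each is $-1$ or $r$. If some correlation is $-1$, then the two signs involved cancel. Deleting them leaves a shorter walk with the same sum, whose correlations lie in $[-1,r]$ by \eqref{eq:closed}.
\end{proof}

\begin{lemma}\label{lem:walk}
If $Y$ is standard, then $\PP(Y=j)\ge\PP(Y=j+2)$ for all $j\ge0$. Moreover, for absolute constants $c_0,C_0>0$,
\[
\PP(Y=0)-\PP(Y=2)\ \ge\ c_0(1-3r)^{C_0}\,\PP(Y=0)^3 .
\]
\end{lemma}

\begin{proof}
Put $h=\zeta+\zeta^{-1}$ and $\chi_j=\zeta^j+\zeta^{j-2}+\dots+\zeta^{-j}$, so that
\[
\chi_i\chi_j=\chi_{i+j}+\chi_{i+j-2}+\dots+\chi_{|i-j|}.
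\]
Let $F_m(\zeta)$ be the probability generating function of the sum of a walk of length $m$ with correlations $r$, and let $\lambda=(1+r)/2$. The transfer matrix of the walk has trace $\lambda h$ and determinant $r$. We have $F_0=1$, $F_1=h/2$, and $F_{m+1}=\lambda hF_m-rF_{m-1}$ for $m\ge1$. Define a power series $\varphi(z)$ by $(1+rz^2)\varphi=\lambda z(1+\varphi^2)$. Since $\sum_j\chi_j\varphi^j=(1-h\varphi+\varphi^2)^{-1}$, we obtain
\begin{align*}
\sum_{m\ge1}F_mz^{m-1}
&=\frac{h/2-rz}{1-\lambda hz+rz^2}
 =\frac{\varphi}{2\lambda z}\,(h-2rz)\sum_{j\ge0}\chi_j\varphi^j\\
&=\frac{\varphi}{2\lambda z}\Bigl((\varphi-2rz)\chi_0+\bigl(1+\varphi(\varphi-2rz)\bigr)\sum_{j\ge1}\varphi^{j-1}\chi_j\Bigr).
\end{align*}
The series $\psi=\varphi-\lambda z$ satisfies
\[
\psi=z(\lambda z+\psi)\bigl(\tfrac14(1-r)^2z+\lambda\psi\bigr).
\]
Hence its coefficients are nonnegative, and each of those of $z^3,z^5,\dots$ has a positive lower bound independent of $r$. Also $\varphi-2rz=\frac12(1-3r)z+\psi$. It follows that $F_m$ is a nonnegative combination of the $\chi_j$. The coefficient of $\chi_0$ for even $m$, or of $\chi_1$ for odd $m$, is at least $1-3r$ times a positive number depending only on $m$.

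Thus $\E\,\zeta^Y$ is a nonnegative combination of the $\chi_j$, which proves the first assertion. Its coefficient of $\chi_0$ is $\PP(Y=0)-\PP(Y=2)$. Let $\ell$ be the total length of the walks. If $\ell$ is odd, then the second assertion is trivial. For even $\ell$ below any fixed bound, it follows from the preceding paragraph, because even powers of $\chi_1$ contain $\chi_0$.

Let $\ell$ be large and even. We regard $Y$ as the sum of one walk with correlations in $\{0,r\}$. To generate that walk, tie each pair of neighbors independently, with probability equal to its correlation, and give the resulting blocks independent uniform signs. If the blocks have lengths $L_i$, then $\E\cos Y\theta=\E\prod_i\cos L_i\theta$. With probability $1-O(\ell^{-2})$, there are at least $\ell/10$ singleton blocks and every $L_i$ is at most $\ell^{1/3}$. In that event the product has absolute value at most $e^{-\ell\theta^2/20}$ for $|\theta|\le\pi/2$, and it is nonnegative for $|\theta|\le\ell^{-1/3}$. Therefore
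\[
-O(\ell^{-2})\ \le\ \E\cos Y\theta\ \le\ e^{-\ell\theta^2/20}+O(\ell^{-2})\qquad(|\theta|\le\pi/2).
\]
In addition $\E\cos Y\theta\ge1-\ell\theta^2$, since $\E Y^2\le2\ell$. Integrating over $[-\pi/2,\pi/2]$ against $1/\pi$ gives $\PP(Y=0)=O(\ell^{-1/2})$. Integrating against $(1-\cos2\theta)/\pi$ shows that $\PP(Y=0)-\PP(Y=2)$ is at least a positive constant times $\ell^{-3/2}$.
\end{proof}

\subsection{Admissible matrices}

Rows and columns are indexed by $0$ and $1$. Let $1\le K<2$. A matrix is \mdef{$K$-admissible} if, after division by a power of $q$ and possibly an interchange of rows or of columns, it has one of the forms
\[
\text{(I)}\quad\mat{a}{bq}{cq}{d},\qquad\qquad
\text{(II)}\quad\mat{a}{bq}{cq}{dq^2}\ \text{ with }ad\le Kbc,
\]
where $a,b,c,d>0$. In an entry of a product of such matrices, all exponents of $q$ have the same parity.

\begin{thm}\label{thm:ideal}
Let $Z(q)=q^e\sum_ka_kq^{2k}$ be an entry of a product of $K$-admissible matrices, or a product of such entries. Then $(a_k)$ is log-concave and has no internal zeros. Moreover, there are absolute constants $c_1,C_1>0$ such that, for every $q>0$, the probabilities $\mu_k=a_kq^{e+2k}/Z(q)$ satisfy
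\[
\mu_k^2-\mu_{k-1}\mu_{k+1}\ \ge\ c_1(2-K)^{C_1}\mu_k^6 .
\]
\end{thm}

\begin{proof}
Put $r=(K-1)/(K+1)$, so that $1-3r\ge\frac23(2-K)$. First let $Z$ be a single entry. It is a sum of monomials, indexed by the paths $(s_0,s_1,\dots)$ in $\{0,1\}$ with prescribed ends. Choose two paths $s,s'$ independently, with probabilities proportional to the values of their monomials. Let the degrees of these monomials be $e+2U$ and $e+2U'$.

We condition on the times at which the paths agree, and on their common values at those times. At the other times, put $\epsilon=s-s'\in\{\pm1\}$. For each matrix of type (I) lying between two times of disagreement, we also condition on whether $\epsilon$ changes sign. The maximal intervals of disagreement are then independent. Their steps behave as follows.
\begin{itemize}
\item A first step uses both entries of one row, and a last step uses both entries of one column. The product of the two monomials is fixed, and their degrees differ by $\epsilon$ times a fixed sign.
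\item At an interior step of type (I), the product is fixed and the degrees are equal.
\item At an interior step of type (II), from $\epsilon$ to $\epsilon'$, the degrees have a fixed sum. Their difference is $\beta\epsilon+\alpha\epsilon'$, for fixed signs $\alpha,\beta$. The product of the coefficients is $ad$ if $\beta\epsilon=\alpha\epsilon'$, and $bc$ otherwise.
\end{itemize}
In particular, the conditioning determines $U+U'$.

Consider an interval with $m$ interior steps of type (II). Signs separated only by steps of type (I) determine one another, so $m+1$ free signs $\epsilon_0,\dots,\epsilon_m$ remain. For certain fixed signs $\alpha_j,\beta_j$, the interval contributes
\[
\tfrac12\sum\nolimits_{j=0}^m(\alpha_j+\beta_{j+1})\epsilon_j
\]
to $U-U'$. The signs $\eta_j=\alpha_j\epsilon_j$ form a walk, and
\[
r_j:=\E(\beta_j\epsilon_{j-1}\,\alpha_j\epsilon_j)=\frac{ad-bc}{ad+bc}\in[-1,r],
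\]
where $a,b,c,d$ belong to the $j$th step of type (II).

Call $j$ \emph{visible} if $\alpha_j=\beta_{j+1}$. The contribution of the interval is the sum of the visible $\eta_j$. The correlation of $\eta_{j-1}$ and $\eta_j$ is $r_j$ if $j-1$ is visible, and $-r_j$ otherwise. So the visible signs form a walk, in which successive indices $i<j$ have correlation $r_{i+1}(-r_{i+2})\cdots(-r_j)$. This lies in $[-1,r]$ by \eqref{eq:closed}.

By Lemma \ref{lem:mix}, the law of $U-U'$ given $U+U'$ is a mixture of standard laws. The same conclusion holds for a product of entries, on treating the factors independently. Lemma \ref{lem:walk} now gives $\mu_i\mu_j\ge\mu_{i-1}\mu_{j+1}$ for $i\le j$, which proves the first assertion. Let the standard variables $Y_i$ occur on the event $U+U'=2k$ with weights $w_i$, so that $\sum w_i\le1$. By Lemma \ref{lem:walk} and convexity,
\begin{align*}
\mu_k^2-\mu_{k-1}\mu_{k+1}&=\sum w_i\bigl(\PP(Y_i=0)-\PP(Y_i=2)\bigr)\\
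&\ge c_0(1-3r)^{C_0}\Bigl(\sum w_i\PP(Y_i=0)\Bigr)^3 .
\end{align*}
The last sum is $\mu_k^2$.
\end{proof}

\subsection{Nearly admissible matrices}

For a power series, we write $\|\sum e_jq^j\|_\rho=\sum|e_j|\rho^j$. Let $B\ge2$. A matrix $T(q)$ is \mdef{$B$-nearly admissible} if $T_{ij}=T^\circ_{ij}(1+e_{ij})$, where
\begin{itemize}
\item $T^\circ$ is $(2-1/B)$-admissible, with $a,b,c,d\in[1/B,B]$, and
\item each $e_{ij}$ is a power series in $q^2$ with $\|e_{ij}\|_\rho\le B\rho^2$ for $0<\rho\le1/2$.
\end{itemize}
Part (ii) below uses an invariant half-plane, in the manner of Heilmann and Lieb \cite{HL}.

\begin{lemma}\label{lem:near}
Let $Z$ be an entry of a product of $m\ge1$ such matrices $T$, and let $Z^\circ$ be the same entry of the product of the matrices $T^\circ$.
\begin{itemize}
\item[(i)] For $0<\rho\le1/2$, we have $\|Z-Z^\circ\|_\rho\le\bigl((1+B\rho^2)^m-1\bigr)Z^\circ(\rho)$.
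\item[(ii)] There is $\varepsilon\ge B^{-O(1)}$, independent of $m$, such that $Z(q)\ne0$ whenever $0<|q|\le\varepsilon$ and $|\arg q|\le\pi/4+\varepsilon$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows by expanding over paths. For (ii), it suffices to show that if $(u,v)\ne(0,0)$ and $\re(v\bar u)\ge0$, then $(u',v')=(u,v)T$ satisfies $\re(v'\overline{u'})>0$. This property is unaffected by scalar factors and by interchanges, so we may assume that $T^\circ$ has form (I) or (II). Put
\[
\lambda_0=\re(T_{01}\overline{T_{00}}),\quad
\lambda_1=\re(T_{11}\overline{T_{10}}),\quad
\omega=T_{11}\overline{T_{00}}+T_{10}\overline{T_{01}}.
\]
Then $\re(v'\overline{u'})=\lambda_0|u|^2+\lambda_1|v|^2+\re(\omega v\bar u)$. It is therefore enough to have
\[
\lambda_0>0,\qquad \re\omega\ge0,\qquad (\im\omega)^2<4\lambda_0\lambda_1.
\]
Write $q=\rho e^{i\theta}$, and let $O^*$ conceal factors $B^{O(1)}$. For both types, $\lambda_0=ab\rho\cos\theta\,(1+O^*(\rho^2))$. For type (I),
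\[
\lambda_1=cd\rho\cos\theta\,(1+O^*(\rho^2)),\qquad \omega=ad+O^*(\rho^2),
\]
and the three inequalities follow. For type (II), with $\kappa=ad/bc$,
\[
\lambda_1=cd\rho^3\cos\theta\,(1+O^*(\rho^2)),\qquad \omega=bc\rho^2(1+\kappa e^{2i\theta})+O^*(\rho^4).
\]
Thus $\re\omega>0$, and $(\im\omega)^2/4\lambda_0\lambda_1=\kappa\sin^2\theta+O^*(\rho^2)$. This is less than $1$ for a suitable $\varepsilon$, because $\kappa\le2-1/B$.
\end{proof}

\subsection{Spanning by random vectors}

We use the following theorem \cite[Theorem 3.10 and Corollary 2.11]{BH}. If the basis generating polynomial of a matroid of rank $m+2$ is differentiated in $m$ nonnegative directions, then the Hessian of the resulting quadratic form has at most one positive eigenvalue. The idea of extracting a correlation bound from a $3\times3$ matrix with this signature comes from Huh, Schr\"oter, and Wang \cite{HSW}.

\begin{lemma}\label{lem:span}
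Let $v_1,\dots,v_m,u_1,u_2$ be independent, finitely supported random vectors in a finite-dimensional space. Let $N>0$ be the probability that the $v_i$ span the space. Let $N_1$, $N_2$, $N_{12}$ be the probabilities that they do so together with $u_1$, with $u_2$, and with both. Then
\[
(NN_{12}-N_1N_2)^2\ \le\ N_1N_2(N_1-N)(N_2-N).
\]
\end{lemma}

\begin{proof}
Let $u_0=0$. Make a list consisting of the $v_i$ and of $L\ge2$ copies of each of $u_0,u_1,u_2$. Take one element for each possible value of each member of the list. The sets of $m+2$ elements that span the space are the bases of a matroid, namely an elongation of a vector matroid. Let $F$ be its basis generating polynomial.

For a member $w$ of the list, let $\partial_w$ be the derivative in the direction of its probability vector. Applying these operators to $F$, for $m+2$ distinct members, gives the probability that independent samples of those members span. Let $\partial_i$ be the average of $\partial_w$ over the copies of $u_i$. The $3\times3$ matrix $(\partial_i\partial_j\partial_{v_1}\cdots\partial_{v_m}F)$ has at most one positive eigenvalue. So does its limit as $L\to\infty$, which is
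\[
\begin{pmatrix}N&N_1&N_2\\N_1&N_{11}&N_{12}\\N_2&N_{12}&N_{22}\end{pmatrix}.
\]
Here $N_{ii}\ge N_i$ is the probability of spanning with two independent copies of $u_i$. The Schur complement of $N$ is negative semidefinite. Hence
\[
(NN_{12}-N_1N_2)^2\le(N_1^2-NN_{11})(N_2^2-NN_{22}),
\]
where both factors on the right are nonnegative. The lemma follows.
\end{proof}

\section{Partial Genus Distributions}\label{sec:pgd}

It is convenient to count faces rather than handles. Let $f$ denote the number of faces of an embedding, summed over the components of the graph; an isolated vertex has one face. The \mdef{face polynomial} is $\Phi(q)=\E\,q^f$, for a uniformly random embedding. For a connected graph we write $\Phi(q)=q^eP(q^2)$ with $P(0)\ne0$. The coefficients of $P$ are then proportional to the genus distribution, read downward from the maximum genus.

We use the following standard facts; see \cite{GT} for background.
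\begin{itemize}
\item We have $f\equiv|E|-|V|\pmod2$. Inserting an edge decreases $f$ by one if its ends are placed in different faces, and increases $f$ by one otherwise.
\item A uniform embedding induces a uniform embedding of every subgraph.
\item A genus distribution has no internal zeros \cite{Du}. It has at least two nonzero terms if the graph contains two distinct cycles with a common vertex \cite{NRSW}.
\item When two connected graphs are joined by a bridge, their genus distributions are convolved, up to a constant factor \cite{GF}.
\end{itemize}

\subsection{Production matrices}\label{sec:prod}

We first dispose of bridges. We allow a third way of joining consecutive pieces, by a \mdef{bar}, which is a new edge between their root-vertices. A chain in this wider sense is \mdef{reduced} if its pieces are bridgeless, and every piece that is a cycle has a root merged with that of a neighbor.

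Let $X$ be as in Theorem \ref{thm:main}. If a root of $H_i$ is on no cycle of $H_i$, then the two edges of $H_i$ leaving that root are bridges of $X$. Consequently, once the bridges of $X$ are deleted, every nontrivial component is a chain of bridgeless subgraphs of the $H_i$. Discard the components that are vertices or cycles. Join the others end to end by bars, creating roots by subdivision where necessary. The result is a reduced chain with the same genus distribution up to a factor, and its pieces still have at most $R$ embeddings.

A bridgeless graph of Betti number $\beta\ge1$ has at least $4^{\beta-1}$ embeddings. So each piece has Betti number at most $R$, and the maximum genus of a reduced chain of $n$ pieces is at most $nR$. \emph{It therefore suffices to prove log-concavity for reduced chains of $n\ge R^C$ pieces.} Until \S\ref{sec:ex}, all chains are reduced.

A \mdef{four-pole} is a graph with two distinguished pendant edges on the left and two on the right. A piece becomes a four-pole when its roots are removed and the four loose edges are made pendant, after subdivision if necessary. The merged vertex, merged edge, or bar between two pieces is also a four-pole, called a \mdef{junction}. The chain is a concatenation of these four-poles.

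Cut the chain at a pair of connecting edges, and fix the rotations to the left of the cut. We say that the \mdef{state} is $0$ if a face-boundary walk entering the left part along either edge returns along the same edge. The state is $1$ if it returns along the other edge. States $0$ and $1$ correspond to the partial genus distributions $S$ and $D$ of \cite{GMTW}, respectively.

The \mdef{matrix} of an embedding of a four-pole has $(i,j)$ entry $q^m$ if state $i$ on its left produces state $j$ on its right and completes $m$ further faces. Its other entries are zero. These matrices multiply under concatenation. Let $E_{ij}$ denote the matrix units, and put
\[
\tau=\mat0110,\qquad g=I+q\tau=\mat1qq1 .
\]

\begin{lemma}\label{lem:pole}
The matrix of an embedded four-pole is a power of $q$ times $I$, $\tau$, or one of the matrices $gE_{ij}$.
\end{lemma}

\begin{proof}
Of the two face-boundary walks entering from the right, suppose that $m$ first leave on the left. If $m=2$, then changing the old state changes the new state, and only internal faces are completed. If $m=0$, then the new state is independent of the old. One old state completes one face along the left edges, and the other completes two. If $m=1$, then the walk that passes to the left must come back by the only route from left to right. So the new state is again independent of the old, and exactly one old state completes a face along the left edges.
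\end{proof}

We call the embedding \mdef{transparent} in the first two cases, and \mdef{opaque} otherwise. The \mdef{production matrix} of a four-pole is the average of the matrices of its embeddings. For a junction it is
\begin{equation}\label{eq:J}
J=p\tau+(1-p)gE_{01}=\mat01p{(1-p)q},
\end{equation}
where $p=1/3$ for a merged vertex, $p=1/2$ for a merged edge, and $p=0$ for a bar. Indeed, contract the junction to one vertex. The matrix is $\tau$ if the left and right edges alternate around that vertex, which has probability $p$, and it is $gE_{01}$ otherwise.

A \mdef{unit} is a piece together with the junction on its left. The first piece is given a dummy junction. A unit has at most $6R$ embeddings. Its production matrix is $T_i=J_iM_i$, where $M_i$ is that of the piece.

We may \mdef{cap} a run of units, on either side, by joining the two leaves with an edge or by leaving them alone. On the left, joining is cap $1$ and leaving alone is cap $0$. On the right, the labels are reversed. One face passes through the right cap if its label equals the state, and two do otherwise. So the \mdef{subchain} formed by units $a,\dots,b$ with caps $i,j$ is a connected graph with
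\begin{equation}\label{eq:Phi}
\Phi(q)=q\,(T_a\cdots T_b\,g)_{ij}.
\end{equation}
The whole chain has $i=j=0$, up to pendant trees and subdivision. For a subchain of $\ell$ units, $\deg P=O(R\ell)$.

\subsection{Embeddings of maximum genus}

The next theorem applies to all graphs. It takes the place of the lexicographic hypothesis.

\begin{thm}\label{thm:corr}
Let $e_1,e_2$ be distinct edges of a graph $Y$. Label as $Y_{ij}$, for $i,j\in\{0,1\}$, the four graphs obtained by deleting a subset of $\{e_1,e_2\}$, in any way such that changing $i$ inserts or deletes $e_1$ and changing $j$ inserts or deletes $e_2$. Suppose that the minimum number of faces of $Y_{ij}$ is $f_0+i+j$. Let $a,b,c,d$ be the probabilities that uniform embeddings of $Y_{00},Y_{01},Y_{10},Y_{11}$ attain these minima. Then
\[
(ad-bc)^2\ \le\ bc\,(b-a)(c-a).
\]
\end{thm}

\begin{proof}
Consider a partition of the vertices of a graph, and let $A$ be the set of edges joining different classes. For a class $W$, put $m(W)=1$ if $|E(W)|-|W|$ is odd, and $m(W)=2$ otherwise. The subgraph induced on $W$ always has at least $m(W)$ faces.

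Given an embedding, form its \emph{face graph}. The vertices are the faces of the induced embeddings of the classes. Each edge of $A$ joins the faces in which its two ends lie. On inserting the edges of $A$ one at a time, we see that
\begin{equation}\label{eq:neb}
f\ \ge\ \sum\nolimits_Wm(W)-|A| .
\end{equation}
Equality holds if and only if every class $W$ has exactly $m(W)$ faces and the face graph is a forest.

Nebesk\'y's theorem \cite{Ne} states that some partition makes the right side of \eqref{eq:neb} equal to the minimum number of faces. (The usual statement takes the components left by deleting an arbitrary edge set. Restoring a deleted edge within a component does not decrease the bound.)

Fix such a partition for $Y_{11}$. Inserting or deleting an edge changes the right side of \eqref{eq:neb} by exactly one. So this partition is optimal for all four graphs, and raising either index raises the bound. For each $s\in\{1,2\}$, there are thus two possibilities:
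\begin{itemize}
\item[(a)] $e_s$ joins different classes, and raising its index deletes it;
\item[(b)] $e_s$ lies in a class $W_s$, and raising its index changes $m(W_s)$ from $1$ to $2$.
\end{itemize}
If (b) holds for both edges, then $W_1\ne W_2$, since $m(W)$ cannot rise twice.

Choose a uniform embedding of $Y$, and restrict it to the $Y_{ij}$. The rotations in different classes are independent. Let $\mathcal F$ be the space of real flows on the graph whose vertices are the classes and whose edges are the edges of $Y$ between classes. A class with two faces determines a linear functional on $\mathcal F$, namely the net flow into one of those faces, chosen by any fixed rule. A deleted edge between classes determines another, namely the flow along that edge. When each class has at most two faces, the common kernel of these functionals is the flow space of the face graph. So the face graph is a forest if and only if the functionals span $\mathcal F^*$.

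Let $v_1,\dots,v_m$ be the functionals of the classes $W$ having $m(W)=2$ in $Y_{00}$, each conditioned on its class having two faces. In case (a), let $u_s$ be the functional of $e_s$, and put $\rho_s=1$. In case (b), let $u_s$ be the functional of $W_s$ at index $1$, conditioned in the same way, and put
\[
\rho_s=\frac{\PP(W_s\text{ has two faces at index }1)}{\PP(W_s\text{ has one face at index }0)} .
\]
Then $\rho_s\ge1$, since inserting or deleting an edge turns a one-face embedding into a two-face embedding. Let $\kappa>0$ be the probability that every class $W$ of $Y_{00}$ has $m(W)$ faces. In the notation of Lemma \ref{lem:span},
\[
a=\kappa N,\qquad c=\kappa\rho_1N_1,\qquad b=\kappa\rho_2N_2,\qquad d=\kappa\rho_1\rho_2N_{12}.
\]
That lemma gives
\[
(ad-bc)^2\le bc\,(c-\rho_1a)(b-\rho_2a)\le bc\,(c-a)(b-a).\qedhere
\]
\end{proof}

Production matrices need not be nearly admissible, but they all become so under a single conjugation. We define $g^{\pm1/2}=I\pm\frac12q\tau+\cdots$ by the binomial series.

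\begin{prop}\label{prop:shape}
For the production matrix $T$ of any unit, $\widetilde T=g^{-1/2}Tg^{1/2}$ is $B$-nearly admissible, with $B=O(R^2)$.
\end{prop}

\begin{proof}
Let $W=Tg$, so that $\widetilde T=g^{-1/2}Wg^{-1/2}$. By \eqref{eq:Phi}, the entries of $qW$ are the face polynomials of four graphs that differ by their two cap edges. Changing one cap changes the number of faces of each embedding by exactly one. Hence the lowest exponents of two entries in the same row or column differ by one. Moreover, of the two lowest terms, the one with the larger exponent has a coefficient at least as large as the other.

Interchanges commute with $g^{-1/2}$, so we may suppose that $W_{00}$ has the least exponent. After division by a power of $q$, the lowest terms of $W$ then form one of the matrices
\[
\mat{a}{bq}{cq}{d},\qquad\mat{a}{bq}{cq}{dq^2}.
\]
Here $a,b,c,d\in(0,1]$ are multiples of $1/N$, where $N\le6R$ is the number of embeddings of the unit. The entries of $\widetilde T$ have no terms of lower order than these. Their coefficients of these orders are, respectively,
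\[
\mat{a}{b-\frac{a+d}2}{c-\frac{a+d}2}{d},\qquad
\mat{a}{b-\frac a2}{c-\frac a2}{d-\frac{b+c}2+\frac a4}.
\]
Call them $a,\tilde b,\tilde c,\tilde d$. They are multiples of $1/(4N)$. The remaining terms of an entry have exponents larger by even numbers $s\ge2$, and coefficients $O(s^2)$. So it remains to prove that the four coefficients are positive, and to verify the inequality in (II).

In the second case, $d\ge b,c\ge a$ gives positivity. By Theorem \ref{thm:corr},
\[
a\tilde d-\tilde b\tilde c=ad-bc\le\sqrt{(\tilde b^2-a^2/4)(\tilde c^2-a^2/4)}\le\tilde b\tilde c-a^2/4 .
\]
Thus $a\tilde d\le\bigl(2-1/(4N^2)\bigr)\tilde b\tilde c$.

In the first case, write $T=JM$ and let $0<q\le1/2$. Conjugation fixes $I$ and $\tau$, and takes $gE_{ij}$ to $g^{1/2}E_{ij}g^{1/2}$. So the conjugate of $M$ is nonnegative. Let $u\asymp1$ and $v\asymp q$ be the diagonal and off-diagonal entries of $g^{1/2}$. The conjugate of $J$ is
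\[
\mat{(1-p)uv}{p+(1-p)u^2}{p+(1-p)v^2}{(1-p)uv}.
\]
Each row is entrywise at least a positive constant times $q$ times the other row. The same is therefore true of $\widetilde T$. Letting $q\to0$ shows that $\tilde b,\tilde c>0$.
\end{proof}

The matrix $g^{1/2}$ is itself nearly admissible, and \eqref{eq:Phi} can be written as
\begin{equation}\label{eq:conj}
\Phi(q)=q\,\bigl(g^{1/2}\,\widetilde T_a\cdots\widetilde T_b\,g^{1/2}\bigr)_{ij}.
\end{equation}
So Lemma \ref{lem:near} applies to every subchain.

\subsection{The location of the zeros}

\begin{prop}\label{prop:zeros}
There is $\varepsilon\in(0,1)$, with $\varepsilon\ge R^{-O(1)}$, such that the following hold.
\begin{itemize}
\item[(i)] For every subchain, each zero $z$ of $P$ with $|z|\le\varepsilon$ satisfies $\re z\le-\varepsilon|z|$.
\item[(ii)] For the whole chain, each zero $z$ of $P$ satisfies $|z|\le1/\varepsilon$ and $|\arg z|\ge\varepsilon$.
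\end{itemize}
\end{prop}

\begin{proof}
Part (i) follows from \eqref{eq:conj} and Lemma \ref{lem:near}(ii), with some value $\varepsilon_0$. It remains true for all smaller values.

For (ii), put $y=q^{-2}$. We multiply out \eqref{eq:Phi} from the left, and write the row vector obtained after each junction as a multiple of $(\xi/q,\,1)$. Initially $\xi=0$. Append one more dummy junction at the right end. Since $Jg\binom01=g\binom10$, the polynomial $\Phi$ is a multiple of $1+\xi$, for the final value of $\xi$.

Multiplying $(\xi/q,\,1)$ by the matrix of one embedding of a piece, and then by $J$, gives a power of $q$ times $(F/q,\,G)$, as follows.
\[
\begin{array}{c|cccc}
 &I&\tau&gE_{i0}&gE_{i1}\\\hline
F&p&p\xi&0&pL_i\\
G&1-p+\xi y&1+(1-p)\xi&L_i&(1-p)L_i
\end{array}
\]
Here $L_0=1+\xi y$ and $L_1=1+\xi$. The powers of $q$ belonging to one piece have the same parity, because the number of faces of a fixed graph has fixed parity. So, up to a nonzero factor, the next row vector is $(\mathbf F/q,\,\mathbf G)$, where
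\[
\mathbf F=\sum\nolimits_jy^{k_j}F_j,\qquad \mathbf G=\sum\nolimits_jy^{k_j}G_j .
\]
These sums have at most $R$ terms, with $\min k_j=0$ and $\max k_j=O(R)$.

Let $\delta=\varepsilon_0/10$, and let $\Delta$ be the closed disk with diameter $[-\delta,2]$. First take $y=y_0\in[0,1/\varepsilon_0]$, and put $\Sigma=\sum_jy_0^{k_j}\ge1$. For real $\xi\in[-\delta,2]$, the table gives $G_j\ge2/5$ and $F_j/G_j\in[-3\delta/5,\,5/4]$. Both $\mathbf F$ and $\mathbf G$ are real affine functions of $\xi$. Hence $\re\mathbf G\ge2\Sigma/5$ on $\Delta$, and $\mathbf F/\mathbf G$ maps $\Delta$ into the disk with diameter $[-3\delta/5,\,5/4]$. That disk is at distance $2\delta/5$ from the boundary of $\Delta$.

Now let $y$ be complex, with $|y-y_0|\le\varepsilon y_0$, or with $y_0=0$ and $|y|\le\varepsilon$. On $\Delta$, the functions $\mathbf F$ and $\mathbf G$ are $O(\Sigma/\varepsilon_0)$, and replacing $y_0$ by $y$ changes them by $O(R\varepsilon\Sigma/\varepsilon_0)$. For a suitable $\varepsilon\ge R^{-O(1)}$, we therefore still have $\mathbf G\ne0$ and $\mathbf F/\mathbf G\in\Delta$ on $\Delta$. By induction, every $\xi$ lies in $\Delta$ and every normalizing factor is nonzero. Since $-1\notin\Delta$, we have $\Phi(q)\ne0$. Together with (i), this proves (ii).
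\end{proof}

\section{Iterative Amalgamation}\label{sec:iter}

\subsection{Tilted embeddings}

Fix $q>0$, and put $x=q^2$ and $t=\min(x,1/x)$. We now choose an embedding of the chain, or of a subchain, with probability proportional to $q^f$. Let $U$ be the maximum genus minus the genus of this embedding, and let $V$ be its variance. Put
\[
\phi(\theta)=\E\,e^{i\theta U}=\frac{P(xe^{i\theta})}{P(x)},\qquad
\sigma=\sum_{P(z)=0}\min\Bigl(\frac{x}{|z|},\frac{|z|}{x}\Bigr),
\]
where zeros are counted with multiplicity. For an integer-valued variable that takes two consecutive values with probabilities $a$ and $b$, the characteristic function has modulus at most
\begin{equation}\label{eq:two}
\bigl(1-2ab(1-\cos\theta)\bigr)^{1/2}\le e^{-ab\theta^2/5}\qquad(|\theta|\le\pi).
\end{equation}

Suppose that we condition on the rotations in some disjoint runs of units, and that these runs are all opaque. Their matrices $gE_{ij}$ split the product \eqref{eq:Phi} into scalar factors. Hence $U$ becomes a constant plus a sum of independent variables, one for each remaining stretch. Each is distributed as the variable $U$ of that stretch with suitable caps. We call this the \mdef{splitting property}.

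\begin{lemma}\label{lem:opaque}
A given run of $\ell$ units is transparent with probability at most $2^{1-\ell/2}/t$.
\end{lemma}

\begin{proof}
Let $T$ be the production matrix of the run, and let $|T|$ be the sum of its entries. Given all the rotations outside the run, its total weight is proportional to an entry $(Tg)_{ij}$. The entries of $Tg$ are within a factor $1/t$ of one another, so $(Tg)_{ij}\ge t(1+q)|T|/4$.

Let $a_sI+b_s\tau$ be the part of $M_s$ that comes from transparent embeddings. The run is transparent only if all its pieces and junctions are. So the transparent part of $(Tg)_{ij}$ is at most $(1+q)\prod_sp_s(a_s+b_s)$.

To bound $|T|$ from below, replace each $M_s$ by $a_sI+b_s\tau$, and replace the $(1,1)$ entry of each $J_s$ by zero. Expand the product over the choices of $I$ or $\tau$. Every term is diagonal or antidiagonal, so its entries sum to at least twice the square root of the absolute value of its determinant. This gives $|T|\ge2\prod_s\sqrt{p_s}\,(a_s+b_s)$. Since $p_s\le1/2$, the lemma follows.
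\end{proof}

\begin{lemma}\label{lem:fourier}
Let $\varepsilon$ be as in Proposition \ref{prop:zeros}. There is $B=R^{O(1)}$, with $B\ge1$, such that the following hold.
\begin{itemize}
\item[(i)] For the whole chain, $V\le B\sigma$, and $|(\log\phi)'''(\theta)|\le B\sigma$ for $|\theta|\le\varepsilon/2$. If $x\ge\varepsilon/2$, then $\sigma\le Bnt$.
\item[(ii)] If $x\le\varepsilon/2$, then every subchain of $\ell$ units satisfies
\[
|\phi(\theta)|\le\exp\bigl(-\theta^2(\sigma/B-B\ell x)\bigr)\qquad(|\theta|\le\pi),
\]
and consequently $\sigma\le BV+B^2\ell x$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) For a zero $z$, put $w=-xe^{i\theta}/z$. Its contributions to the second and third derivatives of $\log\phi$ have moduli $|w|/|1+w|^2$ and $|w(1-w)|/|1+w|^3$. For $|\theta|\le\varepsilon/2$ we have $|\arg w|\le\pi-\varepsilon/2$, so that $|1+w|\ge(1+|w|)\sin(\varepsilon/4)$. This proves the first two bounds. The third follows from $\deg P=O(Rn)$ and $|z|\le1/\varepsilon$.

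(ii) The zeros with $|z|>\varepsilon$ contribute $O(R\ell x/\varepsilon)$ to $\sigma$. They contribute
\[
\sum_{j\ge1}\frac{1-\cos j\theta}{j}\sum_{|z|>\varepsilon}(x/z)^j=O(\theta^2R\ell x/\varepsilon)
\]
to $\log|\phi(\theta)|$. For the other zeros, put $w=x/|z|$. They give factors of $P(x\zeta)$ of the form $1+w\zeta$, or of the form $1+2\gamma w\zeta+w^2\zeta^2$ with $\varepsilon\le\gamma\le1$. After normalization, each factor is a probability generating function with two consecutive coefficients of product at least $\varepsilon\min(w,1/w)/8$. We apply \eqref{eq:two} to each of them. The last assertion follows by letting $\theta\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Suppose that no constant $C$ works. By \S\ref{sec:prod}, there is then a sequence of reduced chains, with $n\to\infty$ and $R=n^{o(1)}$, in each of which the coefficients of $P$ violate log-concavity at some index $0<k<\deg P$. All asymptotic statements refer to this sequence. In particular, $B$ and $1/\varepsilon$ are $n^{o(1)}$.

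Choose $x$ so that $\E U=k$, and let $\mu_j=\PP(U=j)$. Tilting preserves the violation, so
\begin{equation}\label{eq:bad}
\mu_k^2<\mu_{k-1}\mu_{k+1},\qquad\text{and hence}\qquad 2\mu_k<\mu_{k-1}+\mu_{k+1}.
\end{equation}
Put $s=\sigma+nt$. A \mdef{separator} is a run of $\lceil\log^2n\rceil$ units. By Lemma \ref{lem:opaque}, if $t\ge n^{-2}$, then all separators are opaque with probability at least $1-n^{-10}$. After passing to a subsequence, we have one of three cases.

\smallskip\noindent\textbf{Case 1: $s\ge n^{0.005}$.}
We claim that
\begin{equation}\label{eq:decay}
|\phi(\theta)|\le\exp(-\theta^2s\,n^{-o(1)})+n^{-10}\qquad(|\theta|\le\pi).
\end{equation}
If $\sigma>2B^2nt$, then $x<\varepsilon/2$ by Lemma \ref{lem:fourier}(i), and part (ii) gives the claim.

Otherwise $nt\ge s\,n^{-o(1)}\ge1$. We divide the chain into separators alternating with stretches of four units, and use the splitting property. With any caps, such a stretch contains its first three pieces intact. As the chain is reduced, the stretch contains two distinct cycles with a common vertex. Its polynomial $P$ therefore has degree between $1$ and $O(R)$, and all its coefficients lie in $[(6R)^{-4},1]$. After tilting, the most likely value and one of its neighbors have probabilities of product at least $tR^{-O(1)}$. There are $n^{1-o(1)}$ stretches, so \eqref{eq:two} gives \eqref{eq:decay}.

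Fourier inversion gives
\[
2\mu_k-\mu_{k-1}-\mu_{k+1}=\frac1\pi\int_{-\pi}^{\pi}\re\bigl(e^{-ik\theta}\phi(\theta)\bigr)(1-\cos\theta)\,d\theta .
\]
For $|\theta|\le s^{-0.4}$, Lemma \ref{lem:fourier}(i) shows that the argument of $e^{-ik\theta}\phi(\theta)$ is $O(Bs^{-0.2})=o(1)$. So the integrand is nonnegative there. Since $V\le n^{1+o(1)}$, the real part is at least $1-V\theta^2/2\ge1/2$ for $|\theta|\le1/n$. This range contributes at least a positive constant times $n^{-3}$. By \eqref{eq:decay}, the range $|\theta|>s^{-0.4}$ contributes $O(n^{-10})$. The integral is thus positive, contrary to \eqref{eq:bad}.

\smallskip\noindent\textbf{Case 2: $s<n^{0.005}$ and $x>1$.}
Here $t<n^{-0.995}$. The variable $U'=\deg P-U$ has integer mean $m\ge1$, and characteristic function
\[
\prod_{P(z)=0}\frac{1-zte^{i\theta}}{1-zt}.
\]
Since $|zt|\le t/\varepsilon=o(1)$, we have $m=-\sum zt/(1-zt)\le2\sigma<2n^{0.005}$. The logarithm of the product is
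\[
m(e^{i\theta}-1)+O\Bigl(\sum|zt|^2\Bigr)=m(e^{i\theta}-1)+O(n^{-0.9}).
\]
So the probabilities of $U'$ are within $O(n^{-0.9})$ of those of a Poisson variable of mean $m$. It follows that
\[
2\mu_k-\mu_{k-1}-\mu_{k+1}=\frac{e^{-m}m^m}{(m+1)!}+O(n^{-0.9}).
\]
The main term has order $m^{-3/2}$, which again contradicts \eqref{eq:bad}.

\smallskip\noindent\textbf{Case 3: $s<n^{0.005}$ and $x\le1$.}
Here $x<n^{-0.995}$ and $V\le n^{0.005+o(1)}$. Let $K<2$ be the constant of admissibility supplied by Proposition \ref{prop:shape}, so that $2-K\ge n^{-o(1)}$. Call a law \mdef{ideal} if it is a translate of one of the laws in Theorem \ref{thm:ideal}, for this $K$ and our value of $q$. Convolutions of ideal laws are ideal. Bernoulli laws are ideal, because $a+bq^2$ is an entry of a product of two matrices of type (I). Below, distance means total variation distance.

\begin{lemma}\label{lem:approx}
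In Case 3, the law of $U$ is within distance $O(n^{-0.08})$ of an ideal law.
\end{lemma}

\begin{proof}
By \eqref{eq:conj} and Lemma \ref{lem:near}(i), the law for a subchain of $\ell$ units is within distance $\ell x\,n^{o(1)}$ of an ideal law. This proves the lemma if $q\le n^{-0.6}$. We therefore assume $q>n^{-0.6}$. We shall cut the chain into independent subchains without appreciably changing the law of $U$.

\emph{Step 1: long stretches have nearly rank one.}
For a positive $2\times2$ matrix $A$, let $\Delta(A)=|\log(A_{00}A_{11}/A_{01}A_{10})|$. By Birkhoff's theorem \cite{Bi}, the quantity $\tanh(\Delta(A)/4)$ is submultiplicative. For each $\widetilde T_i$ it is at most $1-qn^{-o(1)}$, by Proposition \ref{prop:shape}. So if $T$ is the production matrix of at least $n^{0.7}$ consecutive units, then the factorization in \eqref{eq:conj} gives $\Delta(Tg)=O(n^{-10})$. Thus there are positive numbers $a_i,b_j$ with
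\begin{equation}\label{eq:rank}
(Tg)_{ij}=a_ib_j\bigl(1+O(n^{-10})\bigr).
\end{equation}

\emph{Step 2: choosing where to cut.}
Place separators $\Lambda_0,\dots,\Lambda_{2m}$ in order, so that the stretches before, between, and after them have lengths between $n^{0.7}$ and $2n^{0.7}$. For odd $j$, the $j$th \emph{window} is the stretch strictly between $\Lambda_{j-1}$ and $\Lambda_{j+1}$.

Condition on the rotations in the even separators. If these are all opaque, let $v_j$ be the variance of the summand that the splitting property assigns to the $j$th window. Otherwise let $v_j=0$. Then $\sum_j\E v_j\le V$. So some residue class $\mathcal J$ of odd indices, modulo $2\lceil n^{0.1}\rceil$, satisfies $\sum_{j\in\mathcal J}\E v_j\le Vn^{-0.1}$.

Let $\mathcal O$ record the rotations outside the windows indexed by $\mathcal J$. An integer-valued variable of variance $v$ differs from its mode with probability at most $2v$, as one sees by comparing two independent copies. Hence $U$ agrees with a function of $\mathcal O$, except with probability at most
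\begin{equation}\label{eq:mode}
2Vn^{-0.1}+n^{-10}\le n^{-0.095+o(1)}.
\end{equation}

\emph{Step 3: cutting.}
Let $\mathcal I$ record the rotations in the separators $\Lambda_j$ with $j\in\mathcal J$. Consider the values of $\mathcal O$ for which the even separators are opaque, and the values of $\mathcal I$ for which the separators it records are opaque. By \eqref{eq:Phi}, the probability of such a pair is a function of $\mathcal O$, times a function of $\mathcal I$, times one entry $(Tg)_{ij}$ for each unrecorded stretch. One index of that entry is determined by $\mathcal O$, and the other by $\mathcal I$. By \eqref{eq:rank}, the law of $(\mathcal O,\mathcal I)$ is within distance $O(n^{-9})$ of a product law.

By \eqref{eq:mode}, the law of $(U,\mathcal I)$ is then within distance $n^{-0.095+o(1)}$ of the product of its marginals. Also $\E\operatorname{Var}(U\mid\mathcal I)\le V$. Markov's inequality now supplies a value of $\mathcal I$ with three properties: its separators are opaque, conditioning on it moves the law of $U$ by at most $n^{-0.095+o(1)}$, and the conditional variance is at most $3V$.

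Condition on that value. Then $U$ is a constant plus a sum of independent variables $U_i$, belonging to subchains of $O(n^{0.8})$ units. By Lemma \ref{lem:fourier}(ii), their parameters $\sigma_i$ satisfy
\[
\sum\nolimits_i\sigma_i\le3BV+B^2nx\le n^{0.005+o(1)}.
\]

\emph{Step 4: approximating the summands.}
At most $n^{0.095+o(1)}$ subchains have $\sigma_i\ge n^{-0.09}$. The law of each is within distance $n^{0.8+o(1)}x\le n^{-0.195+o(1)}$ of an ideal law. Their total error is at most $n^{-0.1+o(1)}$.

For any other subchain, $P(x\zeta)$ is a monomial times
\[
\prod_{|z|>x}\Bigl(1-\frac xz\,\zeta\Bigr)\prod_{|z|\le x}\Bigl(1-\frac zx\,\zeta^{-1}\Bigr).
\]
Here the constant term is $1+O(\sigma_i^2)$, the coefficients of $\zeta^{\pm1}$ are $O(\sigma_i)$, and the other coefficients have total absolute value $O(\sigma_i^2)$. So the law of $U_i$ is within distance $O(\sigma_i^2)$ of a law on three consecutive integers whose outer masses are $o(1)$. That law has a real-rooted generating polynomial. It is thus a translate of a convolution of Bernoulli laws, and is ideal. These errors total $O(n^{-0.09}\sum\sigma_i)\le n^{-0.085+o(1)}$. Convolving the ideal laws completes the proof of the lemma.
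\end{proof}

We now finish Case 3. Let $\nu$ be the ideal law from Lemma \ref{lem:approx}, and let $V_1=\max(V,1)$. We have $\PP(U\ge k)\ge1/(4V_1)$. Indeed, if $\PP(U<k)\ge1/2$, then $\E(U-k)_+=\E(k-U)_+\ge1/2$, and the Cauchy--Schwarz inequality applies. By Chebyshev's inequality, $\PP(|U-k|>4V_1)\le1/(16V_1)$. Hence some $j\ge k$ has $\mu_j\ge1/(30V_1^2)$. By symmetry, so does some $j\le k$.

Since $\nu$ is unimodal by Theorem \ref{thm:ideal}, it follows that $\nu_k\ge n^{-0.01-o(1)}$. The same theorem then gives
\[
\mu_k^2-\mu_{k-1}\mu_{k+1}\ge\nu_k^2-\nu_{k-1}\nu_{k+1}-O(n^{-0.08})\ge n^{-0.06-o(1)}-O(n^{-0.08})>0 .
\]
This contradicts \eqref{eq:bad}, and proves Theorem \ref{thm:main}.\qed

\subsection{Examples}\label{sec:ex}

In this subsection, $\Gamma(y)$ is the genus polynomial divided by the number of embeddings. For a rooted graph we write $\Gamma=D+S$, where $D$ counts the embeddings with two different faces at the root.

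Suppose that an edge $e$ of a connected graph $X$ is not a bridge. Cut $e$ and the root-edge of a rooted graph $H$, and splice the loose ends together. Tracing faces shows that the new graph has genus polynomial
\begin{equation}\label{eq:splice}
D_H\,\Gamma_X+S_H\,\Gamma_{X-e}.
\end{equation}

The cubic necklace with $L$ digons has $D=2^{-L}$ and $S=(1-2^{-L})y$, for a root-edge between digons (compare \cite{GKR}). Let $\Theta(L_1,L_2,L_3)$ be the theta graph with such necklaces spliced into its three edges. This is a simplified form of Mohar's construction with three connectors \cite{Mo}. Let $e_1,e_2,e_3$ be the elementary symmetric functions of the numbers $2^{L_i}-1$. A necklace with its root-edge deleted has only planar embeddings, so \eqref{eq:splice} gives
\begin{equation}\label{eq:theta}
2^{L_1+L_2+L_3}\,\Gamma_\Theta=\tfrac12+\bigl(\tfrac12+e_1\bigr)y+(e_2+e_3)y^2 .
\end{equation}

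\begin{example}[A polynomial threshold is necessary]
Let the first piece be $\Theta=\Theta(L,L,L)$, rooted by subdividing an edge. It has $R=2^{6L+2}$ embeddings. Let the other $n-1$ pieces be cycles, forming a chain $Q$, and use either kind of amalgamation throughout.

By \eqref{eq:J}, adding a cycle transforms $(D,S)$ into $\bigl((1-p)D+S,\ pyD\bigr)$. So the coefficient of $y$ in $\Gamma_Q$ is $O(n)$ times the constant term. Also by \eqref{eq:J}, the whole chain has
\[
\Gamma=\Gamma_\Theta\Gamma_Q+p(y-1)D_\Theta D_Q .
\]
Coefficientwise, this lies between $\frac12\Gamma_\Theta\Gamma_Q$ and $(1+y)\Gamma_\Theta\Gamma_Q$. By \eqref{eq:theta}, its first coefficients satisfy $g_1/g_0=O(2^L+n)$ and $g_2/g_0\ge(2^L-1)^3$. Hence, for large $L$ and a small absolute constant $c>0$, log-concavity fails whenever $n\le cR^{1/4}$.
\end{example}

For the remaining examples, let $Z$ be obtained by splicing four copies of $K_{3,3}$ into a cycle, and root $Z$ on that cycle. It is nonplanar, but deleting its root-edge makes it planar. Two different faces meet the root only if face-boundary walks pass through all four copies. In that case the genus is the sum of the genera of four embeddings of $K_{3,3}$. Therefore
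\[
D_Z=O(y^4),\qquad S_Z=yA(y)\quad\text{with }A(0)>0 .
\]

\begin{example}[Amalgamation at two or three vertices]
Add $m$ new edges to a subdivision of $\Theta(L_1,L_2,L_3)$, and splice a copy of $Z$ into each. By \eqref{eq:splice}, the genus polynomial becomes
\[
y^m\bigl(A(y)^m\,\Gamma_\Theta(y)+O(y^3)\bigr).
\]
When $m=O(n)$, the first three coefficients of $(A(y)/A(0))^m$ are bounded by a polynomial in $n$.

Take $\Theta(n,n,4)$, and fold each long branch into two parallel strands, one of which carries all its digons. Beside each of these $2n$ digons, join the two strands by a new edge as above. The graph is now a row of $2n+1$ connected pieces from a fixed finite set, in which consecutive pieces share two vertices. By \eqref{eq:theta},
\[
g_{m+1}/g_m\sim4\cdot2^n,\qquad g_{m+2}/g_m\sim32\cdot4^n .
\]
So log-concavity fails for all large $n$.

Similarly, take $\Theta(n,n,n)$, and connect the three branches by two new edges beside each triple of digons. Apart from its two ends, this graph consists of $n$ copies of a single connected piece, and consecutive copies share three vertices. Now $g_{m+1}/g_m\sim6\cdot2^n$ and $g_{m+2}/g_m\sim2\cdot8^n$, so log-concavity again fails for all large $n$.
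\end{example}

\begin{example}[Ratio-dominance cannot be retained]
The ratio-dominance relation $D\lesssim S$ of \cite{GMTW} requires $d_{j+1}s_j\le d_js_{j+1}$ for all $j$. End any chain with a piece that consists of a cycle, carrying the left root, joined by a bridge to $Z$, carrying the right root. The partial polynomials of the new chain are $D_Z$ and $S_Z$ multiplied by a common polynomial. Let $d_{j+1}$ be the first nonzero term of $D$. Then $S$ has an earlier nonzero term, so $s_j>0$, because $D+S$ has no internal zeros. The required inequality fails at this $j$.
\end{example}

\section{Conclusions}

For the two amalgamation operations of \cite{GMTW}, a long chain has a log-concave genus distribution whatever its pieces may be. The length needed is polynomial in the number of embeddings of a piece, and this is best possible apart from the exponent, which we have not tried to optimize. For chains below the threshold, the lexicographic criterion of \cite{GMTW} retains its value.

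Our argument uses the fact that there are only two states at each cut, and it concerns the total genus distribution. It leaves two questions open.

\begin{question}
Does Theorem \ref{thm:main} hold for amalgamation at single root-vertices of arbitrary valence?
\end{question}

\begin{question}
Under the hypotheses of Corollary \ref{cor:main}, are the two partial genus distributions at the last root log-concave as well?
\end{question}

\end{document}
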